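# Quantifier elimination for the adeles, letter by letter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Derakhshan–Macintyre quantifier elimination theorem for the finite adeles of a number field. It uses neither the Feferman–Vaught theorem nor quantifier elimination for Boolean algebras. We describe definable sets by words whose letters are local formulas. An existential quantifier acts on a word letter by letter, and three splitting rules turn the result into a condition on numbers of places.

## 1. Introduction

### The theorem

Let $L$ be a many-sorted language and $(M_v)_{v\in I}$ a family of $L$-structures. Let $P=\prod_v M_v$, so that an atomic formula holds in $P$ exactly when it holds at every $v$. For an $L$-formula $\varphi(x)$ and a tuple $a$ from $P$, put
$$[\![\varphi(a)]\!]=\{v\in I: M_v\models\varphi(a_v)\}.$$

For each sort, fix a formula $O(y)$ in one variable of that sort; $y=y$ is allowed. The *restricted product* $A$ consists of the $b\in P$ for which $[\![\neg O(b)]\!]$ is finite. As usual, $A$ is assumed to be a substructure of $P$.

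For $X\subseteq I$, let $C_j(X)$ say that $|X|\ge j$, and let $\mathrm{Fin}(X)$ say that $X$ is finite. A *counting condition* is a finite Boolean combination of conditions $C_j[\![\varphi(x)]\!]$ and $\mathrm{Fin}[\![\varphi(x)]\!]$.

**Theorem 1.** *From an $L$-formula $\psi(x)$ and the formulas $O$, one can compute a counting condition $\psi^\#(x)$ such that, for every family $(M_v)$ and every tuple $a$ from $A$,*
$$A\models\psi(a)\iff\psi^\#(a).$$
*The same holds if $\psi$ is allowed to contain counting conditions as additional atomic formulas.*

Now let $K$ be a number field and $I$ its set of finite places. The ring of finite adeles $\mathbb A_K^{\rm fin}$ is the restricted product of the completions $K_v$ with respect to their valuation rings. We identify its Boolean algebra of idempotents with $\mathcal P(I)$.

As in [DM1, DM2], let $L$ be a possibly many-sorted extension of the ring language, interpreted in every $K_v$. Any additional sorts of $\mathbb A_K^{\rm fin}$ are products or restricted products as above. Let $\mathcal L$ be an extension of the language of Boolean algebras that contains $\mathrm{Fin}$, interpreted in $\mathcal P(I)$. The main theorem of [DM1] is the following.

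**Theorem 2** ([DM1, Theorems 7.1 and 7.2]). *Suppose that the $K_v$ have uniform quantifier elimination in a sort $\sigma$ relative to the other sorts. Let $\psi(x)$ be an $L$-formula.*

*(i) There are $L$-formulas $\psi_1(x),\dots,\psi_m(x)$ without quantifiers of sort $\sigma$, and a Boolean combination $\theta$ of formulas $C_j(X_i)$ and $\mathrm{Fin}(X_i)$, such that for all tuples $a$ from $\mathbb A_K^{\rm fin}$,*
$$\mathbb A_K^{\rm fin}\models\psi(a)\iff\mathcal P(I)\models\theta\big([\![\psi_1(a)]\!],\dots,[\![\psi_m(a)]\!]\big).$$

*(ii) If $\mathcal P(I)$ has quantifier elimination in $\mathcal L$, then $\theta$ can be replaced by a quantifier-free $\mathcal L$-formula.*

*These formulas are computable from $\psi$, given the assumed elimination procedures.*

### Known proofs

The model theory of the adeles goes back to Weispfenning [W]. The proof of Theorem 2 in [DM1], also described in [DM2] and in the survey [D], rests on three results.

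1. **The Feferman–Vaught theorem** [FV], adapted to many-sorted restricted products in [DM2]. It translates $\psi$ into a formula about $\mathcal P(I)$. Each quantifier of $\psi$ becomes a block of quantifiers over subsets of $I$. Other treatments of Feferman–Vaught theorems are in [CK, §6.3], [H, §9.6] and [V].
2. **Quantifier elimination for $(\mathcal P(I),\mathrm{Fin},(C_j)_j)$** [FV], which removes these new quantifiers. The proof in [DM3] is a back-and-forth argument, by cases, between $\omega$-saturated Boolean algebras.
3. **A uniform definition of the valuation rings** [CDLM], whose proof uses the model theory of pseudofinite fields.

The simplest earlier route I know to a statement like Theorem 1 is (1) followed by (2). Medvedev and Van Abel [MV, §2] take the same route for unrestricted products.

### What is new

The statements above are known; the contribution is the proof. The two successive eliminations (1) and (2) are replaced by one induction and two elementary lemmas. No quantified Boolean formula is produced, so none has to be eliminated. There are no auxiliary models, games or estimates.

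The point is that a subset of $I$ only ever needs to be described as a *singleton*, as *finite*, or as *infinite*. Cutting such a set in two gives sets of the same three kinds, in only finitely many patterns. This observation does all the work of (2). In fact (2) is the special case of Theorem 1 in which $A=P$ and every $M_v$ is the two-element Boolean algebra. We also replace (3) by a few lines that use only Hensel's lemma.

Several ingredients have precedents. Choosing witnesses coordinate by coordinate is the basic step of [FV], and we relativize quantifiers as in [DM2]. Our words are related to normal forms in monadic logic [Be, CFVZ], which have been used to eliminate set quantifiers ([Be], [BI, Appendix B]). The second splitting rule below is a standard identity for commutative regular expressions [Co]. Lemma 3 is a variant of the definitions of J. Robinson and Ax [Ax]; see [FP] for stronger results. No result from these sources is assumed.

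## 2. Proof of Theorem 1

A *letter* is a symbol $\varphi^s$, where $\varphi$ is an $L$-formula and $s\in\{1,*,\infty\}$. A *word* is a finite string of letters
$$w=\varphi_1^{s_1}\cdots\varphi_r^{s_r}.$$
A tuple $a$ from $P$ *satisfies* $w$ if $I$ is a disjoint union of blocks $I_1,\dots,I_r$ such that $I_i\subseteq[\![\varphi_i(a)]\!]$ and
$$I_i\text{ is }\begin{cases}\text{a singleton}&\text{if }s_i=1,\\ \text{finite, possibly empty}&\text{if }s_i=*,\\ \text{infinite}&\text{if }s_i=\infty.\end{cases}$$
The $\varphi_i$ need not be distinct or mutually exclusive. For $n\in\mathbb N$, we write $\varphi^n$ for $n$ copies of $\varphi^1$.

In the two lemmas, all variables range over the full product $P$.

**Lemma 1.** *Existential quantifiers act letter by letter:*
$$\exists y\,\big(\varphi_1^{s_1}\cdots\varphi_r^{s_r}\big)\iff(\exists y\,\varphi_1)^{s_1}\cdots(\exists y\,\varphi_r)^{s_r}.$$

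*Proof.* Use the same blocks on both sides. If $(a,b)$ satisfies the word on the left, then $b_v$ witnesses $\exists y\,\varphi_i(a_v,y)$ for every $v\in I_i$. Conversely, if $a$ satisfies the word on the right, choose such a witness $b_v$ for each $i$ and each $v\in I_i$, and put $b=(b_v)_v$. ∎

**Lemma 2.** *(a) Every word is equivalent to a counting condition.*

*(b) Every counting condition is equivalent to a finite disjunction of words.*

*Both translations are computable and independent of the family $(M_v)$.*

*Proof.* Let $\varphi_1,\dots,\varphi_k$ be the $L$-formulas in the given word or condition. Call the $2^k$ conjunctions $(\neg)\varphi_1\wedge\dots\wedge(\neg)\varphi_k$ *atoms*. Each $\varphi_i$ is equivalent to a disjunction of atoms. For every tuple, the sets $[\![\chi]\!]$, with $\chi$ an atom, are disjoint and cover $I$.

First consider a word made of atoms. The blocks labelled $\chi$ must together make up exactly $[\![\chi]\!]$. So the word says precisely that each $[\![\chi]\!]$ can be cut into blocks of the prescribed sizes. If $\chi^1$ occurs $n$ times, this means that
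$$[\![\chi]\!]\text{ is }\begin{cases}\text{infinite}&\text{if }\chi^\infty\text{ occurs},\\ \text{finite, of size at least }n&\text{if }\chi^*\text{ occurs and }\chi^\infty\text{ does not},\\ \text{of size exactly }n&\text{if neither occurs.}\end{cases}\tag{A}$$
Hence a word made of atoms is equivalent to a counting condition.

(a) Consider the following *splitting rules*:
$$\begin{aligned}(\alpha\vee\beta)^1&\ \longrightarrow\ \alpha^1\quad\text{or}\quad\beta^1,\\ (\alpha\vee\beta)^*&\ \longrightarrow\ \alpha^*\beta^*,\\ (\alpha\vee\beta)^\infty&\ \longrightarrow\ \alpha^\infty\beta^*\quad\text{or}\quad\alpha^*\beta^\infty\quad\text{or}\quad\alpha^\infty\beta^\infty.\end{aligned}$$
A word containing a letter on the left is equivalent to the disjunction of the words obtained by substituting the strings on the right. In one direction, cut the block into the part where $\alpha$ holds and the rest. In the other, merge the parts.

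Write each $\varphi_i$ as a disjunction of atoms and apply the rules until only atoms remain. This ends because the disjunctions get shorter. The result is a finite disjunction of words made of atoms, and (A) applies.

(b) Choose $N\ge1$ at least as large as every $j$ for which $C_j$ occurs. Form all the words obtained by choosing, for each atom $\chi$, one of the strings
$$\chi^0,\ \chi^1,\ \dots,\ \chi^{N-1},\quad\chi^N\chi^*,\quad\chi^\infty,$$
and concatenating the choices in a fixed order.

By (A), every tuple satisfies exactly one of these words. That word tells us, for each atom $\chi$, the number $\min(|[\![\chi]\!]|,N)$ and whether $[\![\chi]\!]$ is finite. By addition it gives the same information about each $[\![\varphi_i]\!]$. It therefore determines the truth value of the given condition. Take the disjunction of the words for which this value is "true". ∎

*Proof of Theorem 1.* Use induction on $\psi$, written with $\neg$, $\wedge$ and $\exists$. An atomic $L$-formula $\alpha$ is equivalent to $\neg C_1[\![\neg\alpha]\!]$. A counting condition needs no translation, and counting conditions are closed under $\neg$ and $\wedge$.

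Suppose $\psi^\#(x,y)$ has been found. For $a$ from $A$,
$$A\models\exists y\,\psi(a,y)\iff\text{some }b\in P\text{ satisfies }\ \psi^\#(a,b)\wedge\mathrm{Fin}[\![\neg O(b)]\!].$$
By Lemma 2(b), the counting condition on the right is a finite disjunction of words. Distribute the quantifier over this disjunction and apply Lemma 1 to each word. By Lemma 2(a), the result is a counting condition in $x$. Every step is computable and independent of the family. ∎

## 3. Proof of Theorem 2

We need one ring formula that defines the valuation ring in every $K_v$. Let $S(x)$ be $\exists u\,(u^2=x)$, and let $O(z)$ be
$$\exists t\,\Big[\neg S(t)\ \wedge\ S(1+t)\ \wedge\ \forall x\,\big(S(1+tx^2)\to S(1+tz^2x^2)\big)\Big].$$

**Lemma 3.** *For every prime $p$ and every finite extension $F$ of $\mathbb Q_p$, the formula $O$ defines the valuation ring $\mathcal O$ of $F$.*

*Proof.* Put $R_t=\{x\in F:S(1+tx^2)\}$. Then $O(z)$ says that $1\in R_t$ and $zR_t\subseteq R_t$ for some non-square $t$.

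Let $\nu:F^\times\to\mathbb Z$ be the normalized valuation and $\pi$ a uniformizer. Since $(1+2u)^2=1+4(u^2+u)$, the element $1+4c$ is a square if and only if $u^2+u=c$ is solvable. By Hensel's lemma, it is solvable when $c\in\pi\mathcal O$. It is not solvable when $\nu(c)$ is negative and odd, because $\nu(u^2+u)<0$ forces $\nu(u^2+u)=2\nu(u)$.

Taking $c=\pi x^2$ shows that $R_{4\pi}=\mathcal O$. As $4\pi$ is a non-square, every $z\in\mathcal O$ satisfies $O(z)$.

Conversely, let $t$ witness $O(z)$. For large $|x|$, the element $1+1/(tx^2)$ lies in $1+4\pi\mathcal O$, so it is a non-zero square. Multiplying by $tx^2$ shows that $1+tx^2$ is a non-square. Thus $R_t$ is bounded. It contains $1,z,z^2,\dots$, so $z\in\mathcal O$. ∎

*Proof of Theorem 2.* By Lemma 3, Theorem 1 applies to $\mathbb A_K^{\rm fin}$, with this formula $O$ on the field sort. It turns $\psi$ into a counting condition. By hypothesis, each $L$-formula in that condition is equivalent, in all $K_v$ simultaneously, to a formula without quantifiers of sort $\sigma$. Making these replacements changes none of the sets $[\![\cdot]\!]$. This proves (i).

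The predicates $C_j$ are definable in the Boolean algebra $\mathcal P(I)$, and $\mathrm{Fin}$ belongs to $\mathcal L$. So $\theta$ can be written as an $\mathcal L$-formula, and (ii) follows from its hypothesis. ∎

If $\mathcal L$ contains the $C_j$, the hypothesis of (ii) is not needed. The counting condition $\psi^\#$ does not depend on $K$.

**Example.** Let $\psi(x)$ be $\exists y\,(xy=1)$. The condition "$xy=1$ and $y$ is a finite adele" is the word
$$(xy=1)^*\,\big(xy=1\wedge O(y)\big)^\infty.$$
Lemma 1 turns it into $(x\ne0)^*\,(|x|\ge1)^\infty$. For a finite adele $x$, this says that $x$ is nowhere zero and is a local unit at almost every place. That is the usual description of the finite ideles.

## 4. Complements

The proof of the main theorem is complete. This section covers the variants and the main application in [DM1].

### Congruence predicates

Theorem 1 remains true if counting conditions may also say that $[\![\varphi]\!]$ is finite with size in a given residue class. This is the language $\mathcal L^{\rm fin,res}$ of [DM1], treated in [DM3] by a further back-and-forth argument.

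Let $d$ be a common multiple of the moduli in $\psi$, and let $*$ now mean "finite, of size divisible by $d$". Lemma 1 and the induction are unchanged. Lemma 2 needs three changes.

- In the middle case of (A), add that the size is congruent to $n$ modulo $d$.
- On the right of the splitting rules, replace $\alpha^*$ by $\alpha^i\alpha^*$ and $\beta^*$ by $\beta^j\beta^*$. Allow all $0\le i,j<d$, subject to $d\mid i+j$ in the second rule.
- In (b), replace $\chi^N\chi^*$ by the $d$ strings $\chi^n\chi^*$ with $N\le n<N+d$. The words then also record the residues of the finite sizes.

### Arbitrary Boolean predicates in the input

Theorem 2(ii) remains true if $\psi$ may contain conditions $\theta([\![\varphi_1]\!],\dots,[\![\varphi_k]\!])$, for arbitrary $\mathcal L$-formulas $\theta$. In this generality the argument reduces to that of Feferman and Vaught.

Use these conditions in place of counting conditions. Let a word constrain its blocks by an $\mathcal L$-formula instead of by sizes. Lemma 1 holds with the same proof. Lemma 2(a) holds because the existence of the blocks is expressed by an $\mathcal L$-formula. For Lemma 2(b), take one letter for each atom $\chi$. The blocks are then forced to be the sets $[\![\chi]\!]$, and each $[\![\varphi_i]\!]$ is a union of blocks, so $\theta$ becomes a constraint on the blocks. Now run the same induction and apply the two assumed eliminations.

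### The full adele ring and measurability

A restricted product does not depend on what $O$ defines at finitely many indices. So Theorem 1 applies directly to the full adele ring $\mathbb A_K$, with $I$ the set of all places. This gives the measurability theorem [DM1, Theorem 8.1].

**Corollary.** *Every subset of $\mathbb A_K^n$ definable with parameters in the ring language is Borel.*

*Proof.* As in [DM1], we use the classical fact that subsets of $K_v^n$ definable with parameters in the ring language are Borel. This follows from Tarski's quantifier elimination at the archimedean places and from [Ma, PR] at the others.

Hence, for a ring formula $\varphi$ and parameters $c$, the function $a\mapsto|[\![\varphi(a,c)]\!]|\in\mathbb N\cup\{\infty\}$ is a countable sum of indicator functions of Borel sets. So every counting condition defines a Borel set, and Theorem 1 finishes the proof. ∎
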